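\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Law}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\cx}{\leq_{\mathrm{cx}}}
\newcommand{\1}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\title{\vspace{-1em}Two-Sided Plausibility Constraints with\\
Arbitrary Priors and Multidimensional States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a sender persuades a receiver who already holds a signal, the
distribution of final posterior means lies, in convex order, between the
distribution of initial means and the prior. \citet{Sorokin} determines when
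these bounds describe everything the sender can achieve, for a bounded scalar
state with a positive density. We settle the question for every signal and
every prior on $\R^d$ with a finite mean. The bounds are sufficient if and only
if the receiver's initial mean determines her belief and the two bounding
distributions have a unique martingale coupling. For a scalar state we list
all such signals, which include noisy ones when the prior has atoms, and show
that any other signal makes the bounds overstate the sender's value in some
accept-or-reject problem. For a prior density in any dimension and finitely
many signal values, the bounds are sufficient exactly when the receiver learns
the cell of a nested power diagram. Convex cells are not enough.
\end{abstract}

{\small\noindent\textit{JEL:} D82, D83.\par}

\section{Introduction}\label{sec:introduction}

What a sender can lead a receiver to expect depends on what she believed
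before he spoke. Suppose that he commits to a message rule, that he may
tailor the rule to her initial signal, and that only her posterior mean
matters. Two restrictions on the distribution of that mean are immediate. It
is at least as dispersed as the distribution of her initial mean, and at most
as dispersed as the state. If there are no other restrictions, the sender's
problem is a choice between two known bounds, and the details of the
receiver's signal can be ignored.

\citet{Sorokin} asks when this is so. He assumes that the state is a scalar
with an almost everywhere positive density on a bounded interval, and proves
that the bounds are sufficient only for one kind of signal: a partition of
the states into intervals and points. His proof pools short intervals of
states and differentiates with respect to their endpoints. It does not cover
finitely many states, priors with atoms, or vectors of characteristics, and in
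these settings the answer is different. With two possible states, every signal
makes the bounds sufficient, however noisy it is. With a uniform state in the
plane, even a partition into five rectangles can make them fail. We give one
condition that decides all cases.

Let the state $\theta\in\R^d$ have prior $F$, with $\E|\theta|<\infty$. The
receiver observes a signal $S$ and forms the belief
$\tau_S=\Law(\theta\mid S)$, where $\Law$ denotes probability law. Her initial
mean $X=\E[\theta\mid S]$ has law $G_0$. The sender draws a message $M$ from a
distribution that may depend on $(S,\theta)$, and the final mean is
$Y=\E[\theta\mid S,M]$. Let $\I$ be the set of \emph{implementable} targets,
that is, the laws of $Y$ that arise from some message rule. With $\cx$
denoting convex order, $\I$ is contained in the \emph{band}
\[
\B=\{G:\ G_0\cx G\cx F\}.
\]
We call the band \emph{exact} if $\I=\B$. A \emph{martingale coupling} of $G_0$
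and $F$ is the joint law of a pair $(X',\theta')$ with these marginals and
$\E[\theta'\mid X']=X'$. The law $\pi$ of $(X,\theta)$ is one such coupling.

\begin{theorem}[When the band is exact]\label{thm:main}
For every dimension $d$, every prior with a finite mean, and every signal, the
band is exact if and only if both of the following hold:
\begin{enumerate}
\item[(i)] the initial mean determines the belief:
$\tau_S=\Law(\theta\mid X)$ almost surely;
\item[(ii)] $\pi$ is the only martingale coupling of $G_0$ and $F$.
\end{enumerate}
\end{theorem}

Sufficiency is easy, and the content of the theorem is necessity. Each
martingale coupling describes a signal that the receiver might have had, and
the band is the union of the implementable sets of all these signals. These
sets overlap, and nothing obvious prevents one of them from containing all the
others. The theorem says that this happens only when there are no others.

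The proof views the signal as a population of receivers, one for each
realization. Exactness passes to subpopulations, so we may study one receiver
together with those whose initial means she can reach. We let them exchange
parts of their beliefs in a way that leaves both bounds unchanged. The target
then splits the first receiver between two points and leaves everyone else in
place. If the line through the two points avoids the other receivers, they
cannot help to produce this target, so the first receiver could have been split
in this way before the exchange. This limits what an exchange can do, and the
limit forces uniqueness.

On the real line there is no room to avoid the other receivers. That case needs
its own argument, which also gives an explicit answer. Say that $S$ generates
\emph{interval-or-endpoint information} if there are at most countably many
disjoint open intervals $I_j$, possibly unbounded, such that almost surely
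\begin{equation}\label{eq:intervals}
\theta\in\overline{I_j}\quad\text{if }X\in I_j,
\qquad
\theta=X\quad\text{if }X\notin\textstyle\bigcup_jI_j,
\end{equation}
and each interval has at least one of two properties:
\begin{enumerate}
\item[(a)] the belief $\tau_S$ is almost surely constant on $\{X\in I_j\}$;
\item[(b)] $\theta$ is almost surely an endpoint of $I_j$ on $\{X\in I_j\}$.
\end{enumerate}
Under (a), the receiver learns the interval and nothing else. Under (b), she
knows that the state takes one of two values and may hold any evidence about
which. Neighboring intervals may share an atom of the prior at their common
endpoint.

\begin{theorem}[Scalar states]\label{thm:line}
Let $d=1$ and let $F$ be any prior with a finite mean. The following are
equivalent:
\begin{enumerate}
\item[(1)] the band is exact;
\item[(2)] for every half-line $A=[y,\infty)$ or $A=(-\infty,y]$,
$\ \max_{G\in\I}G(A)=\max_{G\in\B}G(A)$;
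\item[(3)] $S$ generates interval-or-endpoint information.
\end{enumerate}
\end{theorem}

If $F$ is atomless, (b) cannot hold on an event of positive probability, and
the events $\{X\in I_j\}$ and $\{\theta\in I_j\}$ coincide almost surely.
Statement (3) then describes an interval partition. Sorokin's characterization
therefore holds for every atomless prior, with no density and no bound on the
support. Statement (2) is new even under his assumptions. Whenever the bounds
fail, they fail in the simplest persuasion problem, where the receiver accepts
if her mean is on one side of a threshold and the sender maximizes the
probability of acceptance.

Section~\ref{sec:literature} discusses earlier work. Section~\ref{sec:model}
sets out the model and draws consequences for noisy signals, for a sender who
cannot see the signal, and for optimization. Section~\ref{sec:examples} gives
two examples, and Section~\ref{sec:categories} applies
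Theorem~\ref{thm:main} to multidimensional categories.
Section~\ref{sec:discussion} notes what remains open. All proofs are in
Section~\ref{sec:proofs}.

\section{Related literature and contribution}\label{sec:literature}

The question and the terms ``band'' and ``excluded target'' come from
\citet{Sorokin}. We also take from him the observation that a unique coupling
makes the bounds sufficient, and the use of compactness and separation to turn
an excluded target into a gap in values. Our contribution is necessity without
assumptions on the prior or the dimension. It includes condition (i), which
decides a case that he leaves open: the initial mean comes from an interval
partition, but the signal carries more information than the mean. His proof
also rules out targets under two weaker moment identities, which is how he
handles richer signals. We treat such signals directly and do not study the
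weaker identities.

\citet[Theorem~2.5 and Remark~2.6]{NWZ} characterize uniqueness of the
martingale coupling on the line when the more dispersed marginal is atomless.
Their characterization can be expressed through the decomposition into
intervals of \citet[Theorem~A.4]{BJ}, which we also use to show that
interval-or-endpoint information gives uniqueness. \citet{DT} construct a
multidimensional decomposition, and \citet{Wang} applies it to extreme points
in persuasion. Its components can be uncountable in number and can share
boundary mass. Our proof does not use it. \citet{Sester} studies intermediate
marginals in martingale transport, with the coupling of the outer marginals
left free.

Several of our tools have precedents. The targets behind
Theorem~\ref{thm:line} come from a tangent drawn between two call functions.
\citet{Hobson} uses such tangents to bound the maximum of a martingale with
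given initial and terminal laws, and \citet{GK} use tangents of integrated
distribution functions in persuasion. Passing from a population to small
subpopulations follows the idea of the monotonicity principles of \citet{BJ}
and \citet{BBP}. Two-point splits of a belief correspond to points of its lift
zonoid \citep{KM}.

\citet{AU} optimize over a scalar band whose bounds are given exogenously.
Theorem~\ref{thm:line} says for which signals their problem is the problem of a
sender facing an informed receiver. With an uninformed receiver and a
multidimensional state, \citet{DK} study convex-partitional signals, and
\citet{KMSW} relate exposed distributions of posterior means to power diagrams.
Section~\ref{sec:categories} uses the geometry of the latter paper to describe
what the receiver may already know.

\section{Model and information constraints}\label{sec:model}

Signals and messages take values in standard Borel spaces. All measures on
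$\R^d$ are finite and have finite first moments. We write
$\tau(\varphi)=\int\varphi\,d\tau$, so $\tau\cx\tau'$ means
$\tau(\varphi)\le\tau'(\varphi)$ for all convex $\varphi:\R^d\to\R$. It is
enough to test the countably many finite maxima of affine functions with
rational coefficients. The plain inequality $\tau\le\tau'$ means that
$\tau'-\tau$ is a nonnegative measure. Let $\Delta$ be the set of probability
laws with finite mean, a Polish space under the $1$-Wasserstein distance, and
let $m(\tau)$ be the mean of $\tau\in\Delta$. We put
$\pi_x=\Law(\theta\mid X=x)$.

\subsection{Implementation belief by belief}

Two laws in $\Delta$ satisfy $G\cx\tau$ if and only if they have a martingale
coupling \citep[Theorem~8]{Strassen}. If the two laws depend measurably on a
parameter and are ordered at each of its values, the coupling can be chosen
measurably \citep[Theorem~1.3]{LV}. Let $P$ be the law of the belief $\tau_S$.
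It follows that $G$ is implementable if and only if there is a measurable
kernel $\tau\mapsto G_\tau$ with
\begin{equation}\label{eq:kernel}
G=\int G_\tau\,P(d\tau),\qquad G_\tau\cx\tau\quad\text{for $P$-almost every }\tau.
\end{equation}
For necessity, take $G_\tau=\Law(Y\mid\tau_S=\tau)$. For sufficiency, couple
$G_\tau$ with $\tau$ to obtain $Y$ with $\E[\theta\mid\tau_S,Y]=Y$, and send
$Y$, drawn conditionally on $(\tau_S,\theta)$.

A \emph{population} is a finite measure $Q$ on $\Delta$ with
$\int\tau(|\cdot|)\,Q(d\tau)<\infty$. Define $\I(Q)$ by \eqref{eq:kernel} with
$Q$ in place of $P$, and put
\[
\B(Q)=\Bigl\{G:\ \int\delta_{m(\tau)}\,Q(d\tau)\cx G\cx\int\tau\,Q(d\tau)\Bigr\}.
\]
We call $Q$ exact if $\I(Q)=\B(Q)$. This property does not depend on the total
mass of $Q$. Every population of mass one is the law of the belief under some
signal, so our theorems apply to all populations.

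\subsection{Noisy signals}

Many signals, such as the state plus independent normal noise, never rule out
a set of states that has positive prior probability. For them, exactness
depends on the support of the prior alone.

\begin{corollary}[Noisy signals]\label{cor:noisy}
Suppose that $\tau_S$ almost surely has the same null sets as $F$, and that
$\Pr(\tau_S\ne F)>0$. The band is exact if and only if the support of $F$ is
affinely independent.
\end{corollary}

When the support is affinely independent, a posterior mean is just a belief
written in other coordinates. In every other case, any informative noisy
signal breaks the bounds. On the line, three possible states are enough.

\subsection{A sender who does not see the signal}

Under Sorokin's assumptions, exactness does not depend on whether the sender
observes $S$. With atoms it does, and the difference is precisely
property~(b).

\begin{corollary}[Messages that depend only on the state]\label{cor:blind}
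Let $d=1$ and require $M$ to be independent of $S$ given $\theta$. Every target
in the band can be implemented in this way if and only if $S$ generates
interval-or-endpoint information with property (a) on every interval.
\end{corollary}

\subsection{Implication for optimization}

Call a target \emph{excluded} if it lies in $\B\setminus\I$. The consequences
that \citet{Sorokin} draws from the existence of an excluded target now hold
for general priors.

\begin{corollary}[Excluded targets and values]\label{cor:value}
Suppose that (i) or (ii) fails. The excluded targets form a nonempty subset of
$\B$ that is relatively open in the weak topology, and some bounded continuous
$U$ satisfies $\max_{G\in\I}G(U)<\max_{G\in\B}G(U)$. If $d=1$ and $F$ has a
density, some excluded target has a density.
\end{corollary}

Together, Theorem~\ref{thm:line} and Corollary~\ref{cor:value} contain
Theorem~1 of \citet{Sorokin}.

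\section{Examples}\label{sec:examples}

Both examples have a scalar state with finitely many values. The band is exact
in the first. In the second it is almost as misleading as it could be.

\subsection{Continuous initial means and an exact band}

Let $S=X$ be uniform on $(0,n)$, and let $\theta$ be one of the two integers
adjacent to $X$, drawn so that $\E[\theta\mid X]=X$. The receiver has narrowed
an integer grade down to two neighboring values and holds noisy evidence about
which is correct. Each interval $(k,k+1)$ has property (b), so the band is
exact. Here $G_0$ is atomless and differs from $F$, a combination that rules
out exactness when the prior has a positive density
\citep[Corollary~1]{Sorokin}. By Corollary~\ref{cor:blind}, the sender needs to
see the signal to reach the whole band.

\subsection{Three states and a nearly maximal error}

Let $\theta$ equal $0$, $1/2$ and $1$ with probabilities $2\varepsilon$,
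$1-3\varepsilon$ and $\varepsilon$, where $0<\varepsilon<1/3$. The receiver
learns whether $\theta=1/2$. Her initial mean is $1/2$ if it is, and $1/3$ if it
is not. She accepts when her final mean is at least
\[
y=\E[\theta\mid\theta>0]=\frac{1-\varepsilon}{2(1-2\varepsilon)}>\frac12 .
\]
The target $G=2\varepsilon\delta_0+(1-2\varepsilon)\delta_y$ pools the two
higher states, so $G\cx F$. Also $G_0\cx G$, because $G_0$ has the same mean and
is carried by $[0,y]$. The band thus promises acceptance with probability at
least $1-2\varepsilon$. But a receiver who knows that $\theta=1/2$ never
accepts, so the sender achieves at most $3\varepsilon$. The gap between the two
values in Theorem~\ref{thm:line}(2) can therefore be arbitrarily close to one.

\section{An application to multidimensional categories}\label{sec:categories}

Suppose that a product has several attributes and that the receiver has seen
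one of finitely many labels. Which labeling systems leave the sender the whole
band? By analogy with intervals, one might expect any partition into convex
categories to do so. The right class is smaller.

To \emph{subdivide} a set, choose finitely many distinct affine functions and
cut the set into the regions where each of them is largest. This is a power
diagram \citep{Aurenhammer}. A \emph{nested power diagram} is a partition
obtained from $\R^d$ in finitely many steps, each of which subdivides one
existing cell. One can think of a sequence of decisions, each with payoffs
affine in the state and each allowed to depend on the earlier ones. A cell
collects the states that lead to the same sequence of choices.

\begin{theorem}[Finitely many labels]\label{thm:categories}
Suppose that $F$ gives zero probability to every hyperplane and that $S$ takes
finitely many values. The band is exact if and only if there is a nested power
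diagram such that, almost surely, the receiver's belief is the prior
conditioned on the cell containing $\theta$.
\end{theorem}

For an example of failure, let $\theta$ be uniform on $[0,3]^2$, and let the
receiver learn which of the following five rectangles contains it:
\[
\begin{gathered}
A_0=[1,2]^2,\qquad A_1=[0,2]\times[0,1],\qquad A_2=[2,3]\times[0,2],\\
A_3=[1,3]\times[2,3],\qquad A_4=[0,1]\times[1,3].
\end{gathered}
\]
Suppose that these were the cells of a nested power diagram, up to null sets
of the prior. The first step that divides the square would give a continuous
function that equals an affine function $a_k$ on each $A_k$ and is not affine
on the square. Both $a_0$ and $a_4$ agree with $a_1$ on the line $\theta_2=1$,
and they agree with each other on the line $\theta_1=1$. Hence $a_0=a_4$. By
rotational symmetry all five functions coincide, a contradiction. The band is
not exact, although the categories are convex and do not overlap. Two
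independent interval ratings, one for each attribute, do form a nested power
diagram.

\section{Discussion}\label{sec:discussion}

The two bounds record only two distributions. Theorem~\ref{thm:main} says that
they can replace the receiver's signal only when they lose nothing about it:
the coupling must be recoverable from them, and the belief from the mean. No
signal is so favorable to the sender that it lets him imitate all the other
signals with the same bounds. With finitely many states and signal values,
the test is elementary. Condition (i) is checked by inspection, and condition
(ii) asks whether a linear system has a unique nonnegative solution.

Two questions remain open. We do not know whether accept-or-reject problems
detect every failure when $d\geq2$. And for $d\geq2$ we translate condition
(ii) into a geometric description only in the settings of
Corollary~\ref{cor:noisy} and Theorem~\ref{thm:categories}.

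\section{Proofs}\label{sec:proofs}

Section~\ref{sec:prelim} collects facts used throughout.
Section~\ref{sec:line-proof} proves Theorem~\ref{thm:line}, which is an input to
the proof of Theorem~\ref{thm:main} in Section~\ref{sec:main-proof}. The last
two subsections prove the corollaries and Theorem~\ref{thm:categories}.

\subsection{Preliminaries}\label{sec:prelim}

Write $a_+=\max\{a,0\}$. A law $\tau\in\Delta$ is determined by the numbers
$\tau(a_+)$, where $a$ ranges over affine functions with rational coefficients.
Indeed, these numbers give $\tau(a_+)$ for all affine $a$ by continuity, hence
the law of every linear function of the state, and the Cram\'er--Wold theorem
applies.

We use the Jankov--von Neumann selection theorem
\citep[Theorems~18.1 and~21.10]{Kechris} in the following form. The projection
of a Borel subset of a product of standard Borel spaces is universally
measurable, and the subset has a selection over this projection that is Borel
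outside a null set of any given finite measure.

\begin{claim}[A unique coupling is sufficient]\label{clm:sufficient}
Conditions (i) and (ii) imply that the band is exact.
\end{claim}

\begin{proof}
Let $G\in\B$. Take martingale couplings of $(G_0,G)$ and $(G,F)$, and join them
into a Markov chain $(X',Y',\theta')$. Then $\E[\theta'\mid X',Y']=Y'$ and
$\E[\theta'\mid X']=X'$. By (ii), $(X',\theta')$ has law $\pi$, so
$\Law(Y'\mid X'=x)\cx\pi_x$ for almost every $x$. By (i), this kernel
satisfies~\eqref{eq:kernel}.
\end{proof}

Let $C_0$ be the space of continuous functions on $\R^d$ that vanish at
infinity. For $U\in C_0$, put $V_U(\tau)=\max_{G\cx\tau}G(U)$.

\begin{claim}[Compactness and values]\label{clm:compact}
For every population $Q$, the sets $\I(Q)$ and $\B(Q)$ are convex and weakly
compact. For $U\in C_0$, the function $V_U$ is Borel and
$\max_{G\in\I(Q)}G(U)=\int V_U\,dQ$.
\end{claim}

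\begin{proof}
Normalize $Q$ to mass one. If $G\cx\tau$, then
$G((|\cdot|-r)_+)\le\tau((|\cdot|-r)_+)$ for all $r$. The laws below a given law,
or below the terms of a convergent sequence in $\Delta$, are therefore tight and
uniformly integrable, and convex-order inequalities pass to their weak limits.
So $\B(Q)$ is compact, the maximum defining $V_U$ is attained, and $V_U$ is
upper semicontinuous.

The elements of $\I(Q)$ are the laws of $Y$ in triples $(T,Y,\theta)$ such that
$(T,\theta)$ has law $Q(d\tau)\tau(d\theta)$ and $\E[(\theta-Y)h(T,Y)]=0$ for
all bounded continuous $h$. The laws of these triples form a convex, tight set,
which is closed by uniform integrability. Hence $\I(Q)$ is convex and compact.
Finally, \eqref{eq:kernel} gives $G(U)\le\int V_U\,dQ$, and a measurable
selection of maximizers attains this bound.
\end{proof}

The next claim lets us study small groups of receivers, even when each group
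has probability zero.

\begin{claim}[Exactness passes to subpopulations]\label{clm:local}
Let $P$ be exact. Let $\lambda$ be a probability measure on a standard Borel
space, and let $\omega\mapsto Q_\omega$ be a measurable family of measures on
$\Delta$ with $\int Q_\omega\,\lambda(d\omega)\le cP$ for a finite constant $c$.
Then $Q_\omega$ is an exact population for $\lambda$-almost every $\omega$. In
particular, every $Q\le cP$ is exact.
\end{claim}

\begin{proof}
Rescale so that $c=1$. Almost every $Q_\omega$ is a population, and we discard
the others. Fix a countable dense set $\mathcal U\subset C_0$. If $Q_\omega$ is
not exact, Claim~\ref{clm:compact} and strict separation in the topology
generated by $C_0$ give $U\in\mathcal U$ and a measure $G$ with
\begin{equation}\label{eq:violation}
G\in\B(Q_\omega),\qquad G(U)>\int V_U\,dQ_\omega .
\end{equation}
For fixed $U$, the pairs $(\omega,G)$ satisfying~\eqref{eq:violation} form a
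Borel set. Suppose that its projection has positive $\lambda$-measure. Select
such measures $G_\omega$ measurably on a Borel set $A$ with $\lambda(A)>0$. The
remaining population is $P'=P-\int_AQ_\omega\,\lambda(d\omega)\geq0$. Choose
$G'\in\I(P')$ with $G'(U)=\int V_U\,dP'$. Then
$G=G'+\int_AG_\omega\,\lambda(d\omega)$ lies in $\B(P)$ and has
$G(U)>\int V_U\,dP$, contradicting exactness of $P$. The projection is thus
null for each of the countably many $U\in\mathcal U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:line}}\label{sec:line-proof}

Let $d=1$. The \emph{call function} of a law $\tau$ is
$C_\tau(t)=\int(\theta-t)_+\,\tau(d\theta)$. Among laws with a common mean,
convex order is the pointwise order of call functions. Let $J(\tau)$ be the
open interval of points $t$ such that $\tau$ has positive mass both below and
above $t$. It is empty if $\tau$ is a point mass, and otherwise contains
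$m(\tau)$ and has a closure that carries $\tau$. We have
$C_\tau(t)>(m(\tau)-t)_+$ exactly when $t\in J(\tau)$. Put $D=C_F-C_{G_0}$.
Averaging over beliefs shows that
\begin{equation}\label{eq:no-crossing}
D(t)=0\quad\Longleftrightarrow\quad t\notin J(\tau)\text{ for $P$-almost every }\tau .
\end{equation}
The same holds for the conditional laws of any martingale coupling of $G_0$
and $F$.

Statement (1) clearly implies (2). Claims~\ref{clm:threshold}
and~\ref{clm:structure} show that (2) implies (3). Claim~\ref{clm:unique} shows
that (3) implies (i) and (ii), which imply (1) by Claim~\ref{clm:sufficient}.

\begin{claim}[Receivers agree about the upper tail]\label{clm:threshold}
Assume (2), and let $D(t)>0$. There is $y_t>t$ such that, for $P$-almost every
$\tau$,
\[
\E_\tau[\theta\mid\theta>t]=y_t\quad\text{if }t\in J(\tau),
\qquad
m(\tau)\geq y_t\quad\text{if }\tau((t,\infty))=1 .
\]
\end{claim}

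\begin{proof}
We first solve one threshold problem over the band. Let
$p=F((t,\infty))$, which is positive since $C_F(t)>0$. The line
$L(z)=C_F(t)-p(z-t)$ is the right tangent to $C_F$ at $t$. The function
$L-C_{G_0}$ is concave, is positive at $t$, and tends to $-\infty$ as
$z\to\infty$. It therefore has a unique zero $y=y_t>t$. Define
\[
C(z)=\begin{cases}C_F(z),&z\le t,\\ L(z),&t\le z\le y,\\ C_{G_0}(z),&z\geq y.\end{cases}
\]
The slope of $C$ does not fall at $t$, because $L$ is a tangent, or at $y$,
because $L$ crosses $C_{G_0}$ from above. So $C$ is convex, and
$C_{G_0}\le C\le C_F$. It is the call function of a law in the band. That law
gives $[y,\infty)$ the mass $-C'(y-)=p$.

By (2), some message rule has $\Pr(Y\geq y)\geq p$. Let $G=\Law(Y)$. The
pointwise inequality $(y-t)\1_{\{Y\geq y\}}\le(Y-t)_+-(Y-y)_+$ gives
\[
(y-t)p\le(y-t)\Pr(Y\geq y)\le C_G(t)-C_G(y)\le C_F(t)-C_{G_0}(y)=(y-t)p .
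\]
Equality holds throughout. Thus $\Pr(Y\geq y)=p$, $\Pr(t<Y<y)=0$,
$C_G(t)=C_F(t)$, and $C_G(y)=C_{G_0}(y)$.

Since $\E[(\theta-t)\1_{\{Y>t\}}]=C_G(t)$, we have
$C_F(t)\geq C_G(t)+\E[(\theta-t)_+\1_{\{Y\le t\}}]$, and the last term must
vanish. Hence $\{\theta>t\}\subseteq\{Y>t\}=\{Y\geq y\}$ almost surely. Both
events have probability $p$, so they coincide. Also,
$\E[(Y-y)_+\mid S]\geq(X-y)_+$ by Jensen's inequality, and the two sides have
the same expectation. Consequently,
\[
\E[(\theta-y)\1_{\{\theta>t\}}\mid S]
=\E[(\theta-y)\1_{\{Y\geq y\}}\mid S]
=\E[(Y-y)_+\mid S]=(X-y)_+ .
\]
In other words, $\int_{(t,\infty)}(\theta-y)\,d\tau=(m(\tau)-y)_+$ for almost
every $\tau$. If $\tau((t,\infty))=1$, this says that $m(\tau)\geq y$. If
$t\in J(\tau)$, the left side strictly exceeds $m(\tau)-y$, because the omitted
states lie below $y$ and have positive mass. The right side must then be zero,
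which gives $\E_\tau[\theta\mid\theta>t]=y$.
\end{proof}

\begin{claim}[Agreement about both tails determines the signal]\label{clm:structure}
Statement (2) implies statement (3).
\end{claim}

\begin{proof}
Apply Claim~\ref{clm:threshold} and its mirror image at every rational $t$ with
$D(t)>0$, and apply~\eqref{eq:no-crossing} at the other rationals. We obtain a
set $\Gamma$ of beliefs with $P(\Gamma)=1$ and two properties. If
$\tau,\tau'\in\Gamma$ and $t\in J(\tau)\cap J(\tau')$ is rational, then $\tau$
and $\tau'$ have the same conditional mean on $(t,\infty)$ and the same
conditional mean on $(-\infty,t)$. If $\tau,\delta_x\in\Gamma$ and
$t\in J(\tau)$ is rational with $t<x$, then
$x\geq\E_\tau[\theta\mid\theta>t]$.

\emph{Overlapping intervals coincide.} Let $\tau,\tau'\in\Gamma$ have
$J(\tau)\cap J(\tau')\ne\emptyset$, and suppose that
$r=\sup J(\tau)<\sup J(\tau')$. As rational $t$ increases to $r$, we have
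$\E_\tau[\theta\mid\theta>t]\le r$, while
$\E_{\tau'}[\theta\mid\theta>t]\to\E_{\tau'}[\theta\mid\theta\geq r]>r$. This is a
contradiction. The same argument applies to the lower endpoints, so
$J(\tau)=J(\tau')$. The distinct nonempty intervals $J(\tau)$, $\tau\in\Gamma$,
are thus disjoint and at most countable in number. Call them $I_j$.

\emph{No point mass lies inside an interval.} If $\delta_x\in\Gamma$ and
$x\in J(\tau)$ for some $\tau\in\Gamma$, let rational $t$ increase to $x$. We get
$x\geq\E_\tau[\theta\mid\theta\geq x]>x$, which is impossible. So, for
$\tau\in\Gamma$, we have $m(\tau)\in I_j$ exactly when $J(\tau)=I_j$, and
\eqref{eq:intervals} holds.

\emph{Each interval has property (a) or (b).} Let $\tau,\tau'\in\Gamma$ have
$J(\tau)=J(\tau')=I_j$. On $I_j$, the right derivative of $\log C_\tau$ at $t$ is
$-1/(\E_\tau[\theta\mid\theta>t]-t)$. It agrees with that of $\log C_{\tau'}$ at
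rational points, and hence everywhere on $I_j$ by right-continuity. Therefore
$C_{\tau'}=\alpha C_\tau$ on $I_j$ for a constant $\alpha>0$. The mirror argument
applies to $\widetilde C_\tau(t)=\int(t-\theta)_+\,d\tau$ and gives
$\widetilde C_{\tau'}=\beta\widetilde C_\tau$ on $I_j$. Taking second
derivatives in the sense of measures,
\[
\tau'|_{I_j}=\alpha\,\tau|_{I_j}=\beta\,\tau|_{I_j}.
\]
If $\tau(I_j)=0$, every such $\tau'$ is carried by the endpoints, which is (b).
Otherwise $\alpha=\beta$. Since $C_\tau(t)-\widetilde C_\tau(t)=m(\tau)-t$, we get
$m(\tau')-t=\alpha(m(\tau)-t)$ on $I_j$. So $\alpha=1$ and $m(\tau')=m(\tau)$. The
two call functions then agree on $I_j$ and also outside it, so $\tau'=\tau$.
This is (a).
\end{proof}

\begin{claim}[The coupling is unique]\label{clm:unique}
Statement (3) implies conditions (i) and (ii).
\end{claim}

\begin{proof}
Condition (i) holds because a law on at most two given points is determined by
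its mean. For (ii), let $R=\R\setminus\bigcup_jI_j$. By~\eqref{eq:intervals}
and~\eqref{eq:no-crossing}, $D=0$ on $R$. Let $\pi'$ be any martingale coupling,
and apply~\eqref{eq:no-crossing} to it on a countable dense subset of $R$. For
almost every $x$, the open interval $J(\pi'_x)$ misses that subset, and so
misses $R$. Hence $\pi'_x=\delta_x$ for $x\in R$, and $\pi'_x$ is carried by
$\overline{I_j}$ for $x\in I_j$.

The measures $\int_{I_j}\pi'_x\,G_0(dx)$ and $\int_{I_j}\pi_x\,G_0(dx)$ both agree
with $F$ on $I_j$. They have the same mass and first moment, so they also agree
at the endpoints of $I_j$. Under (a), $G_0|_{I_j}$ is carried by one point, and
so $\pi'_x=\pi_x$ there. Under (b), $\pi'_x$ and $\pi_x$ are carried by the
endpoints and have the same mean, so again they are equal.
\end{proof}

This proves Theorem~\ref{thm:line}, and with it Theorem~\ref{thm:main} for
$d=1$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

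In view of Claim~\ref{clm:sufficient}, only necessity remains. There are three
steps.
\begin{enumerate}
\item \emph{Compare receivers with the same mean.} They must hold the same
belief (Claim~\ref{clm:same-mean}).
\item \emph{Compare one receiver with those she can reach.} When she moves to
other receivers' initial means, the posteriors she brings are on average at
least as dispersed as the parts of their beliefs they could give her in
exchange (Claim~\ref{clm:exchange}).
\item \emph{Test another coupling.} Leave one group of receivers in place, and
reveal the state to the rest as if their beliefs came from a second martingale
coupling. Implementing this target forces the two couplings to agree
(Claim~\ref{clm:global}).
\end{enumerate}

For $\tau\in\Delta$ and a measurable $f:\R^d\to[0,1]$, the \emph{split of $\tau$
by $f$} is the law $H$ of the posterior mean after a binary message that equals
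$1$ with probability $f(\theta)$. For affine $a$, it satisfies
$H(a_+)\geq\tau(af)$, and $H(a_+)=\tau(a_+)$ when $f=\1_{\{a>0\}}$. A split is
\emph{proper} if it has two distinct atoms. The line through them, which
contains $m(\tau)$, is then the \emph{line of the split}. We say that $a$
\emph{cuts} $\tau$ if $0<\tau(\{a>0\})<1$. In that case the split by
$\1_{\{a>0\}}$ is proper.

\begin{claim}[Equal means imply equal beliefs]\label{clm:same-mean}
If the band is exact, condition (i) holds.
\end{claim}

\begin{proof}
Let $P_x$ be the law of $\tau_S$ given $X=x$, so that
$\pi_x=\int\tau\,P_x(d\tau)$. By Claim~\ref{clm:local}, $P_x$ is exact for almost
every $x$. Fix such an $x$ and an affine $a$.

If $a$ cuts $\pi_x$, let $H$ be the split of $\pi_x$ by $\1_{\{a>0\}}$. Then
$H\in\B(P_x)$, so $H=\int G_\tau\,P_x(d\tau)$ with $G_\tau\cx\tau$. Almost every
$G_\tau$ has mean $x$ and is carried by the two atoms of $H$, so it equals $H$.
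Hence $\tau(a_+)\geq H(a_+)=\pi_x(a_+)$ for $P_x$-almost every $\tau$, and
averaging gives equality. If $a$ does not cut $\pi_x$, then $a_+$ agrees
$\pi_x$-almost everywhere with $0$ or with $a$, and the same equality holds.
Using all rational $a$, we conclude that $\tau=\pi_x$ for $P_x$-almost every
$\tau$.
\end{proof}

In the next claim, a receiver with belief $\tau$ can be moved to various means
$y$, with posterior $\rho_y$ and probability $\gamma(dy)$. Another receiver,
with belief $\tau_y$, already has mean $y$, and $\sigma_y$ is a part of her
belief with that same mean.

\begin{claim}[The exchange inequality]\label{clm:exchange}
Let $\tau\in\Delta$ have mean $x$, and let $\gamma$ be a finite measure on
$\R^d\setminus\{x\}$. Let $\tau_y,\rho_y,\sigma_y\in\Delta$ have mean $y$ and let
$1\le w(y)<\infty$, all measurable in $y$. Suppose that
\[
\int\rho_y\,\gamma(dy)\le\tau,\qquad \sigma_y\le w(y)\tau_y,
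\]
and that $Q=\delta_\tau+\int\delta_{\tau_y}\,w(y)\,\gamma(dy)$ is an exact
population. Then, for every affine $a$,
\[
\int\sigma_y(a_+)\,\gamma(dy)\le\int\rho_y(a_+)\,\gamma(dy).
\]
\end{claim}

\begin{proof}
Assume $\gamma\ne0$. Then $\tau$ is not a point mass. For a Borel set $B$ and
$0<\varepsilon\le1/2$, put
\[
\kappa_B=\int_B(\sigma_y-\rho_y)\,\gamma(dy),\qquad
\tau^{B,\varepsilon}=\tau+\varepsilon\kappa_B,\qquad
\tau'_y=\tau_y+\frac{\rho_y-\sigma_y}{w(y)} .
\]
The signed measure $\kappa_B$ has a finite first moment and integrates affine
functions to zero. Thus $\tau^{B,\varepsilon}\geq\tau/2$ is a law with mean $x$,
and $\tau'_y$ is a law with mean $y$. Write $\kappa=\kappa_{\R^d}$. We must show
that $\kappa(a_+)\le0$.

The population
\[
Q^{B,\varepsilon}=\delta_\tau+\varepsilon\int_B\delta_{\tau_y}\,w(y)\,\gamma(dy)\le Q
\]
is exact by Claim~\ref{clm:local}. Replacing $\tau$ by $\tau^{B,\varepsilon}$ and
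each $\tau_y$ by $\tau'_y$ changes neither of its two bounds. We call this
replacement \emph{the exchange}.

\medskip\noindent\emph{Step 1: splits that avoid the other receivers.}
Let $B$ be contained in a compact convex set $K$. We show that
\begin{equation}\label{eq:avoid}
H\cx\tau\quad\text{for every proper split $H$ of $\tau^{B,\varepsilon}$ whose line misses $K$.}
\end{equation}
The target $G=H+\varepsilon w\gamma|_B$ lies in $\B(Q^{B,\varepsilon})$, since
$\delta_x\cx H\cx\tau^{B,\varepsilon}$ and $\delta_y\cx\tau'_y$. Implement it as
in~\eqref{eq:kernel}. The belief $\tau$ has weight one, so it receives a law
$G_\tau$ with $G_\tau\cx\tau$ and $G_\tau\le G$. By strict separation, some affine
$b$ vanishes on the line of $H$ and is positive on $K$. Since
$G_\tau(b)=b(x)=0$, we have $G_\tau(K)=0$. So $G_\tau$ is carried by the two atoms
of $H$ and has mean $x$. Hence $G_\tau=H$, which proves~\eqref{eq:avoid}.

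\medskip\noindent\emph{Step 2: $\tau$ is carried by a line $\ell$.}
For $\gamma$-almost every $y$, the law $\rho_y$ is then carried by $\ell$, and
$y\in\ell$. We show that $\tau_y$ is carried by $\ell$ too. Since $w\geq1$, Step~1
remains valid with $\tau_y$ in place of $\sigma_y$. Make this substitution, and
let $B=K$ be a compact segment in $\ell\setminus\{x\}$. If
$\int_B\tau_y\,\gamma(dy)$ has mass off $\ell$, so does $\tau^{B,1/2}$. Choose an
affine $b$ that vanishes on $\ell$ and has $\tau^{B,1/2}(b_+)>0$. As $b(x)=0$, the
split of $\tau^{B,1/2}$ by $\1_{\{b>0\}}$ is proper, and its line meets $\ell$ only
at $x$. By~\eqref{eq:avoid} this split is below $\tau$ in convex order, which is
impossible because its atoms lie off $\ell$. Countably many segments cover
$\ell\setminus\{x\}$, so $\tau_y$ is carried by $\ell$ for almost every $y$.

Return to the original $\sigma_y$. The population $Q^{\R^d,1/2}$ is exact and lies
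on a line. By Theorem~\ref{thm:line} and Claim~\ref{clm:unique}, its bounds have
a unique martingale coupling. The conditional law at $x$ is $\tau$ before the
exchange and $\tau+\kappa/2$ after it. Therefore $\kappa=0$.

\medskip\noindent\emph{Step 3: $\tau$ is not carried by a line, and $a$ cuts $\tau$.}
Let $\ell$ be the line of the split of $\tau$ by $\1_{\{a>0\}}$. Partition
$\R^d\setminus\{x\}$ into countably many Borel sets $B$, each contained in a set
$K$ that is either a closed ball disjoint from $\ell$ or a compact segment in
$\ell\setminus\{x\}$. It suffices to show that $\kappa_B(a_+)\le0$ for each $B$.

Suppose that $K$ is a ball. Let $H$ be the split of $\tau^{B,\varepsilon}$ by
$\1_{\{a>0\}}$. As $\varepsilon\downarrow0$, its atoms converge to those of the
split of $\tau$. For small $\varepsilon$, its line therefore misses $K$.
By~\eqref{eq:avoid},
\[
\tau(a_+)+\varepsilon\kappa_B(a_+)=H(a_+)\le\tau(a_+).
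\]

Suppose that $K$ is a segment. Here we tilt the split away from $\ell$. The law
$\tau^{B,1/2}\geq\tau/2$ has mass off $\ell$, so some affine $b$ vanishes on $\ell$
and has $\tau^{B,1/2}(b_+)>0$. Put
\[
f_\eta=(1-\eta)\1_{\{a>0\}}+\eta\1_{\{b>0\}} .
\]
The number $\tau^{B,1/2}(bf_\eta)$ is affine in $\eta$ and nonzero at $\eta=1$, so it
is nonzero for all small $\eta>0$. For such $\eta$, the split $H_\eta$ of
$\tau^{B,1/2}$ by $f_\eta$ has an atom off $\ell$. It is therefore proper, and its
line meets $\ell$ only at $x$. By~\eqref{eq:avoid},
\[
\tau^{B,1/2}(af_\eta)\le H_\eta(a_+)\le\tau(a_+).
\]
Letting $\eta\downarrow0$ gives $\kappa_B(a_+)\le0$.

\medskip\noindent\emph{Step 4: $\tau$ is not carried by a line, and $a$ does not cut $\tau$.}
The affine functions that are not $\tau$-almost surely constant are dense, and
$\kappa(a_+)$ is continuous in $a$. So we may assume that $a$ is one of them.
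Since $\kappa(a_+)=\kappa((-a)_+)$, we may also assume that $a\le0$
$\tau$-almost surely. Let $c\le0$ be the essential supremum of $a$ under $\tau$.
For $c'$ slightly below $c$, the function $a-c'$ cuts $\tau$. Step~3 and a limit
give $\kappa((a-c)_+)\le0$. But $(a-c)_+$ vanishes $\tau$-almost surely, so it has
zero integral under $\int\rho_y\,\gamma(dy)$. It therefore has zero integral under
$\int\sigma_y\,\gamma(dy)$ as well. As $0\le a_+\le(a-c)_+$, we get $\kappa(a_+)=0$.
\end{proof}

\begin{claim}[No other coupling exists]\label{clm:global}
If the band is exact, condition (ii) holds.
\end{claim}

\begin{proof}
By Claim~\ref{clm:same-mean}, $P$ is the law of $\pi_X$. Let $\pi'$ be a
martingale coupling of $G_0$ and $F$. Fix a Borel set $A\subseteq\R^d$ and an
affine $a$. The target
\begin{equation}\label{eq:test-target}
G=G_0|_A+\int_{A^c}\pi'_x\,G_0(dx)
\end{equation}
lies in the band. Implement it, so that $(X,\theta)\sim\pi$, $Y\sim G$, and
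$\E[\theta\mid X,Y]=Y$. Receivers with $X\in A$ need not stay in place in this
implementation. However, those who leave must be replaced by others.

\medskip\noindent\emph{Departures and arrivals.}
Let $s(x)=\Pr(Y=X\mid X=x)$. For $s(y)<1$, put
\[
w(y)=\frac1{1-s(y)},\qquad \sigma_y=\Law(\theta\mid X=y,\ Y\ne X).
\]
Then $\sigma_y\le w(y)\pi_y$. Because $\E[\theta\1_{\{Y=X\}}\mid X]=s(X)X$, the law
$\sigma_y$ has mean $y$ for $G_0$-almost every such $y$.

The law of $Y$ restricted to the event $\{Y\ne X\}$ is $G-sG_0$, and
\eqref{eq:test-target} shows that it is at least $(1-s)G_0|_A$. So there is a
measurable $g:\R^d\to[0,1]$ with $g\cdot(G-sG_0)=(1-s)G_0|_A$. Define
\[
\gamma_x(dy)=g(y)\1_{\{y\ne x\}}\Pr(Y\in dy\mid X=x),\qquad
\rho_{x,y}=\Law(\theta\mid X=x,\ Y=y).
\]
Then $\int\gamma_x\,G_0(dx)=(1-s)G_0|_A$. For almost every $x$, the law
$\rho_{x,y}$ has mean $y$ for $\gamma_x$-almost every $y$, and
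$\int\rho_{x,y}\,\gamma_x(dy)\le\pi_x$.

The measures $Q_x=\delta_{\pi_x}+\int\delta_{\pi_y}\,w(y)\,\gamma_x(dy)$ satisfy
$\int Q_x\,G_0(dx)\le2P$. By Claim~\ref{clm:local}, almost every $Q_x$ is an exact
population. Apply Claim~\ref{clm:exchange} to each, and integrate over $x$:
\begin{align}
\E\bigl[g(Y)\1_{\{Y\ne X\}}a_+(\theta)\bigr]
&=\iint\rho_{x,y}(a_+)\,\gamma_x(dy)\,G_0(dx)\notag\\
&\geq\int_A\sigma_y(a_+)(1-s(y))\,G_0(dy)
=\E\bigl[\1_{\{X\in A,\,Y\ne X\}}a_+(\theta)\bigr].\label{eq:arrivals}
\end{align}

\medskip\noindent\emph{Comparing the couplings.}
Let $W=\1_{\{X\in A,\,Y=X\}}+g(Y)\1_{\{Y\ne X\}}$. This is a function of $(X,Y)$ with
values in $[0,1]$. By~\eqref{eq:arrivals},
\[
\E[Wa_+(\theta)]\geq\int_A\pi_x(a_+)\,G_0(dx).
\]
The law of $Y$ weighted by $W$ is $sG_0|_A+(1-s)G_0|_A=G_0|_A$. Weighted by $1-W$,
it is therefore the second term in~\eqref{eq:test-target}. Jensen's inequality
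conditional on $(X,Y)$ gives
\[
\E[(1-W)a_+(\theta)]\geq\E[(1-W)a_+(Y)]=\int_{A^c}\pi'_x(a_+)\,G_0(dx).
\]
The left sides of the last two displays add up to
$F(a_+)=\int\pi'_x(a_+)\,G_0(dx)$. Hence
\[
\int_A\pi'_x(a_+)\,G_0(dx)\geq\int_A\pi_x(a_+)\,G_0(dx).
\]
This holds for every Borel set $A$, with equality for $A=\R^d$. So
$\pi'_x(a_+)=\pi_x(a_+)$ for almost every $x$. Using all rational $a$, we obtain
$\pi'=\pi$.
\end{proof}

Claims~\ref{clm:sufficient}, \ref{clm:same-mean} and~\ref{clm:global} prove
Theorem~\ref{thm:main}.

\subsection{Proofs of the corollaries}

We use the following fact here and in the next subsection. If the support of a
measure $\nu$ is affinely dependent, there is a measurable $h$ with
\begin{equation}\label{eq:perturbation}
|h|\le1,\qquad h\nu\ne0,\qquad \nu(ah)=0\quad\text{for all affine }a .
\end{equation}
For a finite support, rescale an affine dependence. For an infinite support,
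take a suitable combination of the indicators of $d+2$ disjoint sets of positive
measure.

\begin{proof}[Proof of Corollary~\ref{cor:noisy}]
A law on an affinely independent set is determined by its mean, which gives (i)
and (ii). Conversely, suppose that the band is exact and the support of $F$ is
affinely dependent. By Claim~\ref{clm:local} with $\lambda=P\otimes P$, the
population $\delta_\tau+\delta_{\tau'}$ is exact for almost every pair
$(\tau,\tau')$. Since $P$ is not a point mass, we can choose such a pair with
$\tau\ne\tau'$ and both laws equivalent to $F$. By Theorem~\ref{thm:main}, their
means differ and the coupling is unique. The measure $\nu=\tau\wedge\tau'$ is
equivalent to $F$. With $h$ as in~\eqref{eq:perturbation}, the beliefs
$\tau+h\nu$ and $\tau'-h\nu$ give a second coupling, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blind}]
Suppose that every interval has property (a), and let $G\in\B$. By
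Theorem~\ref{thm:line} and~\eqref{eq:kernel}, $G$ is implemented by using some
message rule $K_j(\cdot\mid\theta)$, $\theta\in\overline{I_j}$, when $X\in I_j$. Let
$c_j(\theta)$ be the point of $\overline{I_j}$ nearest to $\theta$. Draw messages
$M_j\sim K_j(\cdot\mid c_j(\theta))$ independently given $\theta$, and send all of
them. For $k\ne j$, the function $c_k$ is constant on $\overline{I_j}$. A receiver
with $X\in I_j$ thus sees $M_j$ and independent noise, and $G$ is implemented.

Conversely, suppose that such rules implement the whole band. By
Theorem~\ref{thm:line}, $S$ generates interval-or-endpoint information. Suppose
that (a) fails on $I_j=(l,r)$. Then (b) holds, and $X$ is not almost surely
constant on $\{X\in I_j\}$. Fix $y\in I_j$. Every receiver with $X\in I_j$ can be
moved to $y$ with positive probability and told the state otherwise. Telling all
other receivers the state gives $G\in\B$ with $G|_{I_j}=c\delta_y$ for some $c>0$.

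Consider a rule that implements $G$ and depends only on the state, with message
laws $K_l$ and $K_r$ at the two endpoints. Only receivers with $X\in I_j$ can end
in $I_j$. Since $c>0$, the laws $K_l$ and $K_r$ are not mutually singular. Let
$\Lambda$ be their likelihood ratio, of $K_r$ to $K_l$. On the event that
$X\in I_j$ and $0<\Lambda(M)<\infty$, the law of $(X,M)$ is equivalent to
$G_0|_{I_j}\otimes(K_l\wedge K_r)$, and Bayes' rule gives
\[
\frac{Y-l}{r-Y}=\Lambda(M)\,\frac{X-l}{r-X}.
\]
On this event $Y\in I_j$, so $Y=y$. This forces $X$ to be almost surely constant
on $\{X\in I_j\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:value}]
An excluded target $G$ exists by Theorem~\ref{thm:main}. The set $\I$ is convex
and compact by Claim~\ref{clm:compact}, so its complement is open, and strict
separation gives $U$.

Let $d=1$ and let $F$ have a density. Let $G_\varepsilon$ have the quantile function
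$(1-\varepsilon)G^{-1}+\varepsilon F^{-1}$. Comparing integrated quantiles gives
$G\cx G_\varepsilon\cx F$, and $G_\varepsilon\to G$ weakly as
$\varepsilon\downarrow0$. So $G_\varepsilon$ is excluded for small $\varepsilon>0$.
The increments of $G_\varepsilon^{-1}$ are at least $\varepsilon$ times those of
$F^{-1}$. Hence $F^{-1}=\psi\circ G_\varepsilon^{-1}$ for a Lipschitz function
$\psi$. For a Lebesgue-null Borel set $N$, we get
$G_\varepsilon(N)\le F(\psi(N))=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:categories}}

\begin{proof}
Suppose that the belief comes from a nested power diagram. Each cell of positive
probability is convex and has its conditional mean in its interior, because
hyperplanes are null. The means are thus distinct, and (i) holds. Let the first
subdivision use $a_1,\dots,a_k$, and put $\varphi=\max_ia_i$. Since $\varphi$ is
affine on each cell, $G_0(\varphi)=F(\varphi)$. In any martingale coupling,
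Jensen's inequality for $\varphi$ is then an equality. So a mean in the region
$\{a_i=\varphi\}$ is coupled only with states in that region. The regions overlap
in null sets, so the coupling restricts to a martingale coupling of the
conditional laws on each region. Induction on the number of subdivisions gives
(ii).

Conversely, suppose that the band is exact, and let $\tau_1,\dots,\tau_n$ be the
distinct beliefs that have positive probability. We use induction on $n$; the
case $n=1$ is trivial. Write $P(\{\tau_i\})\tau_i=f_iF$, where $f_i\geq0$ and
$\sum_if_i=1$. Let $Z$ be the convex set of tuples
$\bigl(\int(1,\theta)f'_i\,dF\bigr)_{i\le n}$, taken over all measurable
$f'_i\geq0$ that sum to one. Let $v\in Z$ be the tuple of $(f_i)$. By
Theorem~\ref{thm:main}, the means of the $\tau_i$ are distinct and no other
family, up to null sets, yields $v$.

If $v$ were in the relative interior of $Z$, it would be a proper mixture of some
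point of $Z$ and the tuple of $f'_i\equiv1/n$. It would then come from functions
bounded away from zero. Adding a small multiple of a function $h$
satisfying~\eqref{eq:perturbation} for $\nu=F$ to one of them, and subtracting it
from another, would give a second family. So $v$ is on the relative boundary of
$Z$. A supporting hyperplane gives affine functions $a_1,\dots,a_n$, not all
equal, such that $(f_i)$ maximizes $\sum_i\int a_if'_i\,dF$. Hence $f_i=0$ almost
everywhere on $\{a_i<\max_ka_k\}$.

Subdivide $\R^d$ using the distinct functions among the $a_i$. Each belief is
carried by the region of its own function. The regions overlap in null sets, and
at least two of them carry a belief. The beliefs in any one region therefore form
a population with fewer than $n$ members, whose upper bound is the restriction
of $F$ to that region. This population is exact by Claim~\ref{clm:local}, and the
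induction hypothesis completes the proof.
\end{proof}

\begingroup\small\raggedright
\setlength{\bibsep}{3pt plus 1pt}
\endgroup
\end{document}
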